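# Local charges and higher genus integrability: the quantum chiral Potts chain for all N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the $N$-state quantum chiral Potts chain has a local conserved charge other than its Hamiltonian. A charge of any range exists if and only if a two-site charge exists, and this is an explicit algebraic condition on the couplings. We solve the condition for every $N\ge3$, prime or composite, for hermitian chiral chains with non-vanishing couplings. The only solutions are the higher genus integrable chains, built on an arbitrary primitive root of unity. For $N=4$ we also find all coupling-independent symmetries and all generalized time reversals. This proves the conjecture made by Anglès d'Auriac, Maillard and Viallet to explain the GOE statistics of the chain.

## Introduction

The chiral Potts model is the standard example of Yang-Baxter integrability on curves of higher genus [1, 2]. Its integrable couplings were obtained by expanding the star-triangle relation for small $N$. The general formula was then guessed and verified, and the solution was seen not to be unique for composite $N$ (see the account in [3]).

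Anglès d'Auriac, Maillard and Viallet [4] used level statistics to look for integrability in the four-state chain with up to eight sites. They found Poisson statistics on the known variety and GOE statistics away from it. Two questions remained. Their trajectories in parameter space could miss integrable varieties of higher codimension. Also, GOE statistics requires an antiunitary symmetry, whose form for arbitrary size they could only conjecture.

An exact approach to the first question is to classify local conserved charges. Shiraishi [5] introduced the method of examining the longest terms of a candidate charge. It has been applied to the mixed-field Ising chain [6] and to symmetric spin-1/2 chains [7]. Hokkyo [8] turned it into a general test on short-range quantities, in the spirit of the conjecture of Grabowski and Mathieu [9]. His test assumes that no traceless one-site operator commutes with the interaction, which fails for Potts interactions. The Reshetikhin condition characterizes Yang-Baxter integrability of difference form [10], but the chiral Potts weights are not of that form. Typicality theorems [11] concern almost all couplings and do not locate the exceptional ones.

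We answer the first question, in the sense of local charges, for the chiral chain with any number of states. We answer the second for the four-state chain.

Section 1 defines the chain. Section 2 reduces charges of all ranges to one finite condition (Theorem A). Section 3 studies the symmetries of this condition and of the chain (Theorem B). Section 4 solves the condition (Theorem C, the main result) and gives applications. Two longer computations are in the appendix.

## 1. The quantum chiral Potts chain.

Let $\omega=e^{2\pi i/N}$, $Z|\sigma\rangle=\omega^\sigma|\sigma\rangle$ and $X|\sigma\rangle=|\sigma+1\rangle$. On a ring of $L\ge5$ sites consider

$$H=\sum_{j=1}^L\sum_{n=1}^{N-1}\Big[b_nX_j^n+a_n(Z_jZ_{j+1}^\dagger)^n\Big].\tag{1}$$

Up to an overall sign, $a_n$ and $b_n$ are the $\alpha_n$ and $\overline\alpha_n$ of [4]. Indices are taken mod $N$, and $a_0=b_0=0$. Hermiticity means $a_{-n}=a_n^*$ and $b_{-n}=b_n^*$. The integrable couplings of [1] are

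$$a_n=A\,\frac{e^{i(2n-N)\phi/N}}{\sin(\pi n/N)},\qquad b_n=B\,\frac{e^{i(2n-N)\bar\phi/N}}{\sin(\pi n/N)},\qquad A\cos\phi=B\cos\bar\phi.\tag{2}$$

The case $\phi=\bar\phi=\pi/2$ is the superintegrable chain [12].

A hermitian chain is called *chiral* if some product $a_pa_qa_s$ or $b_pb_qb_s$ with $p+q+s=0$ is not real. For $N=4$ this means that $a_1^2$ or $b_1^2$ is not real.

A *local charge* is an operator $Q$ with $[H,Q]=0$ that is a sum of terms, each acting on at most $R$ consecutive sites, where $2R<L$. We do not require $Q$ to be hermitian, translation invariant or $\mathbb Z_N$ invariant. It is *non-trivial* if it is not a linear combination of $1$ and $H$.

Let $S$ and $T$ be the supports of $a$ and $b$. Let $\Gamma$ be the bipartite graph joining $n\in S$ to $m\in T$ when $nm\ne0$ mod $N$. We assume throughout:

- **(H1)** $S$ and $T$ each generate $\mathbb Z_N$, and $\Gamma$ is connected.
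- **(H2)** $S+c\neq S$ for every $c\ne0$.

Both hold when no coupling vanishes. They also hold for the clock chain, $S=T=\{\pm1\}$, if $N\ne4$.

## 2. The local charge machinery.

Couplings may be arbitrary complex numbers in this section. Put $e_{2j}=X_j$ and $e_{2j+1}=Z_jZ_{j+1}^\dagger$. Then $e_{i+1}e_i=\omega e_ie_{i+1}$, and all other pairs commute. Write $H=\sum_ih_i$ with $h_i=\sum_nJ_i(n)e_i^n$, where $J_i=a$ for odd $i$ and $J_i=b$ for even $i$. Define

$$g(n,m)=1-\omega^{nm},\qquad \Phi_a(n,m)=\sum_pa_pa_{n-p}\,g(p,m)\,g(n-p,m),$$

and $\Phi_b$ likewise.

**Theorem A.** *$H$ has a non-trivial local charge if and only if there are numbers $x_n,y_m$ such that, for all $n,m\ne0$,*

$$\Lambda(n,m):=b_m\Phi_a(n,m)-a_n\Phi_b(m,n)=g(n,m)\,(x_nb_m-a_ny_m).\tag{3}$$

*In that case one such charge is the two-site quantity*

$$Q_2=\sum_i[h_i,h_{i+1}]+\sum_{i\text{ odd}}\sum_nx_ne_i^n+\sum_{i\text{ even}}\sum_my_me_i^m.\tag{4}$$

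As in [5, 8], the proof examines the two highest orders in the range.

### 2.1. Words.

Expand $Q$ in monomials $E=\prod_jX_j^{\xi_j}Z_j^{z_j}$. Every monomial of $Q$ or $[H,Q]$ lives on an arc of at most $R+1$ sites. Two such arcs have connected intersection, so a monomial can be read unambiguously on the infinite line, with its position defined modulo the ring.

Encode $E$ by the *word* with letters $n_{2j}=\xi_j$ and $n_{2j+1}=\sum_{j'\le j}z_{j'}$. The commutator with $H$ preserves $c=\sum_jz_j$, so we may fix $c$. Far to the left, $n_i=0$. Far to the right, $n_i=\beta_i$, where $\beta_i=c$ for odd $i$ and $\beta_i=0$ for even $i$. One has

$$e_iE=\omega^{\,n_{i-1}-n_{i+1}}E\,e_i,$$

and multiplication by $e_i^p$ adds $p$ to $n_i$, up to a phase.

The *first letter* is the first $n_i\ne0$, and the *last letter* is the last $n_i\ne\beta_i$. The *length* is the number of positions from the first letter to the last. It is at least one, except for the identity and for $Z_j^c$. A non-zero combination of the $Z_j^c$ with $c\neq0$ is not conserved, because the terms $X_j^pZ_j^c$ of its commutator cannot cancel.

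Let $\ell\ge1$ be the largest length occurring in $Q$, and let $q$ denote the coefficients of $Q$.

### 2.2. The longest words.

A word of length $\ell+1$ can arise in $[H,Q]$ in only two ways: by adding its first letter, or by adding its last letter, to a word of length $\ell$.

Take a word of length $\ell$ with $q\ne0$, ending at position $r$. By (H1) there is a $p$ in the support of $J_{r+1}$ with $p(n_r-\beta_r)\ne0$. Adding $p$ at position $r+1$ gives a non-zero term, which the other contribution must cancel. Therefore:

- the first letter of the extended word lies in the support of its coupling;
- its product with the second letter is non-zero;
- deleting it leaves a word of length $\ell$ with $q\neq0$.

Now repeat. The added values can follow any walk in $\Gamma$ starting from $p$. A value $p'$ added at position $i$ creates the letter $\beta_i+p'$, which later becomes the first letter. Since $\Gamma$ is connected, $S+c\subset S$. Hence $c=0$ by (H2).

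For $c=0$ we use the ordered products $e_1^{n_1}e_2^{n_2}\cdots$ as a basis. Conservation reads

$$\sum_i\sum_pJ_i(p)\,\big(\omega^{pn_{i-1}}-\omega^{pn_{i+1}}\big)\,q(\mathbf n-p\,\delta_i)=0\quad\text{for every word }\mathbf n.\tag{5}$$

For a word of length $\ell+1$ this becomes

$$J_1(n_1)\,g(n_1,n_2)\,q(n_2\ldots n_{\ell+1})=J_{\ell+1}(n_{\ell+1})\,g(n_\ell,n_{\ell+1})\,q(n_1\ldots n_\ell).\tag{6}$$

Define the weight $\pi(\mathbf n)=\prod_iJ_i(n_i)\prod_ig(n_i,n_{i+1})$. It is non-zero exactly on walks in $\Gamma$, and the argument above shows that $q$ vanishes on all other words of length $\ell$. By (6), $q/\pi$ is constant along the successive windows of a walk. Any two walks, at any positions mod $2L$, are windows of one long walk: join them by a path and pad it with back-and-forth steps. Thus

$$q(\mathbf n)=\gamma\,\pi(\mathbf n)\quad\text{on all words of length }\ell,\qquad\gamma\ne0.\tag{7}$$

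For $\ell=1$ this says that $Q-\gamma H$ is a scalar. A non-trivial charge therefore has $\ell\ge2$.

### 2.3. The next order.

Apply (5) to a word $n_1\ldots n_\ell$ with non-zero letters. Abbreviate $J_i=J_i(n_i)$, $g_i=g(n_i,n_{i+1})$ and $\Phi_i^\pm=\Phi(n_i,n_{i\pm1})$, with $\Phi=\Phi_a$ or $\Phi_b$ according to the parity of $i$. In (8) and (9), a fraction means that factors are omitted from a product, so vanishing factors are allowed.

Consider an interior letter $n$ with neighbours $u$ and $v$, and put $p'=n-p$. Symmetrize in $p,p'$ and use $g(p,u)+g(p',u)=g(n,u)+g(p,u)g(p',u)$. This gives

$$\sum_pJ(p)J(p')\,[g(p,v)-g(p,u)]\,g(p',u)\,g(p',v)=\tfrac12\big[\Phi(n,v)g(n,u)-\Phi(n,u)g(n,v)\big].$$

With (7), equation (5) becomes

$$J_1g_1\,q(n_2\ldots n_\ell)-J_\ell g_{\ell-1}\,q(n_1\ldots n_{\ell-1})+\gamma\,\pi(\mathbf n)\Big[\sum_{i<\ell}\frac{\theta_i\Phi_i^+}{J_ig_i}-\sum_{i>1}\frac{\theta_i\Phi_i^-}{J_ig_{i-1}}\Big]=0,\tag{8}$$

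where $\theta_1=\theta_\ell=1$ and $\theta_i=\frac12$ otherwise.

Take a cyclic word with non-zero letters, whose length is a multiple of $2L$ and exceeds $\ell$. Let $\Pi=\prod_iJ_ig_i$ be its weight. Write (8) for each window of $\ell$ letters, multiply it by the factors of $\Pi$ outside that window, and add. The unknown coefficients of length $\ell-1$ telescope. Each $\Phi_i^\pm$ gets the total weight $1+(\ell-2)/2=\ell/2$. Hence

$$\sum_{i\text{ odd}}\frac{\Pi\,\Lambda(n_i,n_{i+1})}{J_iJ_{i+1}g_i}-\sum_{i\text{ even}}\frac{\Pi\,\Lambda(n_{i+1},n_i)}{J_iJ_{i+1}g_i}=0.\tag{9}$$

The range $\ell$ has disappeared. We use three kinds of cyclic words, padded with back-and-forth steps as needed.

- **Closed walks in $\Gamma$.** By (9), $\Lambda(n,m)/(a_nb_mg(n,m))$ has zero circulation. It is therefore a difference $x_n/a_n-y_m/b_m$. This is (3) on the edges of $\Gamma$.
- **One bond with $n\in S$, $m\in T$ and $nm=0$, closed by a walk.** Only the term of that bond survives, so $\Lambda(n,m)=0$. This is (3) for such pairs.
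- **One letter $n\notin S$ between $m,m'\in T$, closed by a walk.** Two terms survive, and they give $\Phi_a(n,m)g(n,m')=\Phi_a(n,m')g(n,m)$. By (H1) some $g(n,m')$ is non-zero, so $\Phi_a(n,m)=x_ng(n,m)$ for all $m\in T$. This is (3) for $n\notin S$, $m\in T$. The case $n\in S$, $m\notin T$ is symmetric.

If $n\notin S$ and $m\notin T$, both sides of (3) vanish. This proves that (3) is necessary.

Conversely, the words of length two in (4) have coefficients $\pi(\mathbf n)$. So $Q_2$ is non-trivial, and (6) holds. For words of length two, (8) is exactly (3). For a single letter at position $i$, the terms $i-1$ and $i+1$ of (5) cancel because $J_{i-1}=J_{i+1}$. Thus $Q_2$ is conserved, and Theorem A is proved. ∎

## 3. Symmetry analysis.

### 3.1. First properties of the criterion.

Now let $N\geq3$, and let $H$ be hermitian with no vanishing coupling. For $p,q,p+q\neq0$ put $r_a(p,q)=a_pa_q/a_{p+q}$. For any symmetric function $r$ put

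$$\mathcal Fr(n,m)=\sum_{p\ne0,n}r(p,n-p)\,g(p,m)\,g(n-p,m).$$

After rescaling $x$ and $y$, condition (3) reads

$$\mathcal Fr_a(n,m)-\mathcal Fr_b(m,n)=g(n,m)(x_n-y_m).\tag{10}$$

The transform has three elementary properties.

- It is injective. For $p\ne0,n$, the coefficient of $\omega^{pm}$ in $\mathcal Fr(n,m)$ is $-2r(p,n-p)$.
- If $\eta$ is odd on $\mathbb Z_N$ and $\hat\eta(m)=\sum_p\eta_p\omega^{pm}$, expanding the product gives
$$\mathcal F(\eta_p+\eta_q)(n,m)=-2\hat\eta(m)\,g(n,m).\tag{11}$$
- From $g(-n,m)=g(n,-m)=-\omega^{-nm}g(n,m)$ we get $\mathcal Fr(n,-m)=\omega^{-nm}\mathcal Fr(n,m)$. By hermiticity, $\mathcal Fr_a(-n,m)=\omega^{-nm}\mathcal F(r_a^*)(n,m)$.

Write (10) at the four points $(\pm n,\pm m)$ and remove the factors $\omega^{-nm}$. The sum of the four equations is

$$\mathcal F(\operatorname{Re}r_a)(n,m)=\mathcal F(\operatorname{Re}r_b)(m,n).\tag{E}$$

The combination odd in $n$ and even in $m$ is $2i\,\mathcal F(\operatorname{Im}r_a)(n,m)=g(n,m)(y_{-m}-y_m)$. By (11) and injectivity,

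$$\operatorname{Im}r_a(p,q)=\eta_p+\eta_q\quad\text{for some real odd }\eta,\quad\text{and likewise for }b.\tag{O}$$

Conversely, (E) and (O) imply (10), by (11). The point of this splitting is that (O) constrains $a$ and $b$ separately.

### 3.2. Time-reversal invariance and the occurrence of GOE.

Let $\tau$ be the lattice translation and $S_X=\prod_jX_j$. In the basis where the $Z_j$ are diagonal, let $I_{j,c}$ be the involutive permutation of configurations given by $\sigma_i\mapsto c-\sigma_{j-i}$.

**Theorem B.** *Let $N=4$ and $L\ge5$.*

1. *The operators commuting with $H$ for all couplings are the linear combinations of the $4L$ operators $\tau^jS_X^c$. In particular, each joint eigenspace of $\tau$ and $S_X$ is irreducible under the family (1).*
2. *The matrices $K$ with $KH^t=HK$ for all couplings are the linear combinations of the $4L$ involutions $I_{j,c}$.*
3. *Each of these time reversals preserves every joint eigenspace, and is unique there up to a factor. $K$ is unitary exactly when the $4L$ factors have modulus one.*

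Parts 2 and 3 are the conjecture of [4], where the sizes up to $L=6$ were computed exactly. That a combined reflection and time reversal survives in chiral clock chains is known [13]. The new statement is that there are no other symmetries.

Part 1 is proved in appendix A.2. For the rest, put $I=I_{0,0}$. Conjugation by $I$ sends $X_i$ to $X_{-i}^{-1}$ and $Z_i$ to $Z_{-i}^{-1}$, so $IH^t=HI$. Thus $K$ is a solution if and only if $KI$ commutes with every $H$, and part 2 follows from part 1.

Conjugation by $I$ also inverts $\tau$ and $S_X$. So $I$ composed with complex conjugation is an antiunitary involution preserving every joint eigenspace. On each of these spaces $KI$ is a scalar, which gives part 3.

It follows that every block of a hermitian $H$ is real symmetric in a basis independent of the couplings, and that no such basis splits it further. This is the symmetry class of the GOE.

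## 4. Results.

**Theorem C.** *Let $N\ge3$, and let $H$ be hermitian and chiral, with no vanishing coupling. Then $H$ has a non-trivial local charge if and only if there are units $k,l$ mod $N$ and constants $\kappa,\kappa',t,t'$ such that, with $\zeta=\omega^{kl}$,*

$$a_{kn}=\frac{\kappa\,t^n}{1-\zeta^n},\qquad b_{ln}=\frac{\kappa'\,t'^{\,n}}{1-\zeta^n}\quad(0<n<N),\qquad\kappa(1-t^N)=\kappa'(1-t'^{\,N}).\tag{12}$$

For $k=l=1$ this is (2), with $\kappa=-2iAe^{-i\phi}$ and $t=e^{i(2\phi+\pi)/N}$. In general, the generators $e_{2j+1}^k$ and $e_{2j}^l$ obey the same algebra as the $e_i$, with $\zeta$ in place of $\omega$. So (12) is the integrable chiral Potts chain for the root $\zeta$. The same freedom appears at the Fateev-Zamolodchikov points [14].

Section 3.1 holds for any primitive root. We may therefore relabel the couplings and call the root $\omega$ again.

### 4.1. The couplings (12) satisfy the criterion.

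Put

$$w_p=\frac{1+\omega^p}{2(1-\omega^p)},\qquad\text{so that}\qquad w_p+w_q=\frac{1-\omega^{p+q}}{(1-\omega^p)(1-\omega^q)}.$$

The function $w$ is odd and purely imaginary. For $0<p,q<N$, let $\epsilon(p,q)=1$ if $p+q<N$ and $\epsilon(p,q)=-1$ if $p+q>N$. For $a_n=\kappa t^n/(1-\omega^n)$ one finds

$$r_a=(w_p+w_q)(C+\epsilon\,C'),\qquad C=\tfrac12\kappa(1+t^N),\quad C'=\tfrac12\kappa(1-t^N).\tag{13}$$

Appendix A.1 shows that

$$\Psi(n,m):=\mathcal F\big(\epsilon\,(w_p+w_q)\big)(n,m)\quad\text{is symmetric in }n,m.\tag{14}$$

By (11), the part proportional to $C$ has the form allowed on the right of (10). So (10) holds as soon as $a$ and $b$ have the same $C'$. This is the last relation in (12).

### 4.2. Chirality fixes the moduli.

For the converse, assume (E) and (O). They are symmetric in $a$ and $b$, so we may suppose that $a$ is chiral. Then $\eta$ is not identically zero.

Put $\rho_p=|a_p|^{-2}$ for $p\ne0$, and $\rho_0=0$. For non-zero $p,q,s$ with $p+q+s=0$, let $D=\operatorname{Im}(a_pa_qa_s)$. Then (O) gives

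$$\eta_p+\eta_q=D\rho_s,\qquad\eta_q+\eta_s=D\rho_p,\qquad\eta_s+\eta_p=D\rho_q.\tag{15}$$

If $\eta_p=\eta_q=0$, then $D=0$ and $\eta_s=0$. So $\eta_1=0$ would force $\eta=0$ by induction. Hence $\eta_1\ne0$.

Eliminating $D$ from (15) gives

$$\rho_p\eta_p-\rho_q\eta_q=(\rho_p-\rho_q)\,\eta_{p+q}.$$

Consider the points $P_p=(\rho_p,\rho_p\eta_p)$ of the plane. The chord $P_p-P_q$ is a multiple of $(1,\eta_{p+q})$ if $p+q\ne0$, and of $(0,1)$ if $p+q=0$. This includes the case $q=0$. *Chords with the same index sum are parallel.* This is a classical property of affinely regular polygons [15], and we derive directly what we need from it.

Let $v_p=P_{p+1}-P_p$. The chord $v_{p-1}+v_p+v_{p+1}$ is parallel to $v_p$. Hence $\det(v_{p-1},v_p)$ is a constant $\Delta$. At $p=0$ we find $\Delta=-2\rho_1^2\eta_1\ne0$. In particular, $v_{p-1}+v_{p+1}=\mu_pv_p$ for some numbers $\mu_p$.

The chords $P_{p+3}-P_{p-1}$ and $P_{p+2}-P_p$ are also parallel, so

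$$0=\det(v_{p-1}+v_{p+2},\,v_p+v_{p+1})=\Delta\,(\mu_p-\mu_{p+1}).$$

Thus $\mu_p$ is constant. The two coordinates of $v_p$ are independent $N$-periodic solutions of this recurrence. Its characteristic roots are therefore distinct $N$-th roots of unity $\xi,\xi^{-1}$, and $P_p$ is a combination of $1,\xi^p,\xi^{-p}$.

Now $\rho$ is even with $\rho_0=0$, and $\rho\eta$ is odd. It follows that

$$|a_p|\propto\frac1{|1-\xi^p|},\qquad\eta_p\propto i\,\frac{1+\xi^p}{1-\xi^p}.\tag{16}$$

The root $\xi$ is primitive, because $\rho_p>0$ for $p\ne0$.

### 4.3. Chirality fixes the phases.

Write $a_p=\kappa_0u_p/(1-\xi^p)$ with $\kappa_0$ real, $|u_p|=1$ and $u_{-p}=u_p^*$. By (O) and (16), the real part of $u_pu_q/u_{p+q}$ is a non-zero constant. Choose the sign of $\kappa_0$ so that this constant is $\cos\psi$, with $0\le\psi<\pi/2$.

If $\psi=0$, then $u$ is a character of $\mathbb Z_N$, and $\operatorname{Re}r_a=0$.

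Suppose $\psi>0$. For distinct $x,y,z\in\mathbb Z_N$, define $o(x,y,z)=\pm1$ by

$$u_{y-x}\,u_{z-y}\,u_{x-z}=e^{i\psi\,o(x,y,z)}.$$

The function $o$ is alternating and translation invariant. For distinct non-zero $p,q,s$, the integer

$$\nu=o(p,q,s)-o(0,q,s)+o(0,p,s)-o(0,p,q)$$

satisfies $e^{i\psi\nu}=1$, since all factors $u$ cancel. As $|\psi\nu|<2\pi$, we get $\nu=0$. Therefore the relation "$p\prec q$ if $o(0,p,q)=1$" is transitive. It is a total order on the non-zero elements.

Let $k$ be its least element. For $x\ne0,-k$ we have $o(0,x,x+k)=o(0,k,-x)=1$, that is, $x\prec x+k$. If $k$ were not a unit, a non-zero coset of the subgroup it generates would be a cycle of $\prec$. So $k$ is a unit, and

$$u_{(n+1)k}=u_{nk}\,u_k\,e^{-i\psi}\qquad(1\le n\le N-2).$$

With $t=u_ke^{-i\psi}$ and $\kappa=\kappa_0e^{i\psi}$, this gives

$$a_{kn}=\frac{\kappa\,t^n}{1-\xi^{kn}}\qquad(0<n<N).\tag{17}$$

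The relation $u_{-k}=u_k^*$ gives $t^N=e^{-2i\psi}$. When $\psi=0$, formula (17) holds for every unit $k$, with $t^N=1$.

### 4.4. The second set of couplings.

**The case $\psi=0$.** By (E) and injectivity, $\operatorname{Re}r_b=0$. Since $r_b$ does not vanish, $b$ is chiral. Sections 4.2 and 4.3 apply to $b$, with some primitive root $\xi'$ and again $\psi=0$. Choose $k,l$ with $\omega^l=\xi$ and $\omega^k=\xi'$. Then (12) holds, with $t^N=t'^{\,N}=1$.

**The case $\psi>0$.** Choose $l$ with $\omega^l=\xi$ and relabel, so that $a_n=\kappa t^n/(1-\omega^n)$. In (13), $C=\kappa_0\cos\psi$ is real and $C'=i\kappa_0\sin\psi\neq0$ is imaginary. By (E), (14) and injectivity,

$$\operatorname{Re}r_b=\operatorname{Re}r_a=C'\epsilon\,(w_p+w_q),$$

and this function never vanishes. Hence, for non-zero $p,q,s$ with $p+q+s=0$,

$$\frac{|b_s|^2}{|a_s|^2}=\frac{\operatorname{Re}(b_pb_qb_s)}{\operatorname{Re}(a_pa_qa_s)}.$$

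The right side is symmetric in $p,q,s$. Taking $p=1$ shows that $|b_s/a_s|$ is constant.

If $b$ is chiral, its root in (16) must therefore be $\omega^{\pm1}$. If $b$ is not chiral, $\operatorname{Im}r_b=0$. In both cases

$$r_b=(w_p+w_q)(C''+\epsilon\,C')$$

for some constant $C''$. The case $p=1$ shows that $(1-\omega^n)b_n$, for $0<n<N$, is a geometric progression $\kappa't'^{\,n}$. Comparison with (13) gives $\kappa'(1-t'^{\,N})=2C'=\kappa(1-t^N)$. Theorem C is proved. ∎

### 4.5. The four-state chain and other examples.

**The four-state chain.** Let it be hermitian with non-zero couplings, chiral or not. The function $\mathcal F(\operatorname{Re}r)$ equals $4(1+i)\operatorname{Re}r(1,2)$ at $(1,1)$ and $8\operatorname{Re}r(1,1)$ at $(2,2)$. It vanishes at $(1,2)$ and $(2,1)$. So (E) says $\operatorname{Re}r_a=\operatorname{Re}r_b$. Condition (O) says $\operatorname{Im}r(1,1)=2\operatorname{Im}r(1,2)$. Together they are equivalent to

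$$(a_1^2-a_3^2)(2a_2^2-a_1a_3)=(b_1^2-b_3^2)(2b_2^2-b_1b_3)=0,$$

$$\frac{a_1^2+a_3^2}{a_2}=\frac{b_1^2+b_3^2}{b_2},\qquad\frac{a_2^2}{a_1a_3}=\frac{b_2^2}{b_1b_3}.$$

These are the integrability conditions of [1] used in [4]. *No other variety, of any codimension, carries a non-trivial local charge.* On the trajectories of [4] with $\alpha_2>0$, such a charge exists only at $\alpha_2=1$, for every $L\ge5$. This is the point where Poisson statistics was observed.

**The Potts chain.** Take $a_n=J$ and $b_n=h$, real and non-zero, with $N\ge3$. Since $\mathcal F1=N(1+\omega^{nm})$, condition (E) reads $J=h$. The chain has a non-trivial local charge only at its self-dual point.

**The clock chain.** Take $N\ge5$, with only $a_{\pm1}$ and $b_{\pm1}$ non-zero. At $n=2$ and $m=\pm1$, condition (3) gives $x_2=\pm a_1^2(1-\omega)/(1+\omega)$. The two signs are incompatible. There is no non-trivial local charge, for any field strength and any chiral angles.

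**Integrable lines.** In the setting of section 3.1, suppose that non-trivial local charges exist both for $(a,b)$ and for $(\lambda a,b)$, with $\lambda\ne0,1$ real. Then (E) forces $\operatorname{Re}r_a=\operatorname{Re}r_b=0$. By section 4.4 the chain is superintegrable: it is (12) with $t^N=t'^{\,N}=1$.

## 5. Conclusion.

Among hermitian chiral chains (1) with non-zero couplings, a single non-trivial local charge of any range forces the higher genus couplings, for every $N\ge3$. For $N=4$, the symmetry class is that of the GOE at every size $L\geq5$, with exactly the time reversals conjectured in [4].

We have not proved any statement about the level spacing distribution itself, and quasi-local charges are not excluded. For non-chiral chains with $N\ge5$, and for chains with vanishing couplings that satisfy (H1) and (H2), Theorem A decides each case, but we have not listed all the solutions of (3).

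## Appendix

### A.1. Symmetry of $\Psi$.

Let $0<n,m<N$, and let $\sum'$ denote a sum whose two end terms have weight $\frac12$. For $p\ne0$,

$$w_p\,g(p,m)=\sum_{s=0}^m{}'\,\omega^{ps}.$$

Multiply by $g(n-p,m)$ and change $s$ to $m-s$ in the second term. This gives

$$w_p\,g(p,m)\,g(n-p,m)=f(p):=\sum_{s=0}^m{}'\,\big(\omega^{ps}-\omega^{nm-ps}\big).$$

We have $f(n)=0$, $f(0)=f(N)$ and $\sum_{p\bmod N}f(p)=\frac N2g(n,m)$. The sign $\epsilon(p,n-p)$ is $+1$ for $0<p<n$ and $-1$ for $n<p<N$. Therefore

$$\Psi(n,m)=2\sum_{0<p<n}f(p)-2\sum_{n<p<N}f(p)=4\sum_{p=0}^n{}'\sum_{s=0}^m{}'\,\big(\omega^{ps}-\omega^{nm-ps}\big)-Ng(n,m).$$

This is symmetric in $n$ and $m$.

### A.2. The commutant for $N=4$.

Use the basis where the $X_j$ are diagonal. Configurations are cyclic words in the letters $0,1,2,3$. Their charge $s$ is the sum of the letters mod 4. Let $\mathcal A$ be the unital algebra generated by the family (1). Write $[xy\to x'y']$ for the sum over all bonds of the indicated replacement.

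**Available moves.** $\mathcal A$ contains the number of occurrences of each letter, and the operators $\sum_{x,y}[xy\to(x+n)(y-n)]$. It therefore contains each part of the latter that changes the letter counts by a prescribed amount.

For $n=\pm1$, distinct moves that are not exchanges change the counts differently. So each such move belongs to $\mathcal A$. The exchanges with $n=1$, and two parts with $n=2$, give the further elements

$$F=[01\to10]+[12\to21]+[23\to32]+[30\to03],$$

$$M=[32\to10]+[23\to01],\qquad M'=[03\to21]+[30\to12].$$

**Initial states.** Let $\Omega_s$ be spanned by the translates of $0^{L-1}s$ if $s\ne0$, and of $0^{L-2}22$ if $s=0$. The projector onto $\Omega_s$ lies in $\mathcal A$. For $s\neq0$ it is a projector onto fixed counts. For $s=0$ it is such a projector times $[13\to22][22\to13]$.

Some element of $\mathcal A$, compressed to $\Omega_s$, is a one-step translation:

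- for $s=1,3$ take $F$;
- for $s=2$ take $G=[11\to20][02\to11]$;
- for $s=0$ take $G^2$. Its other term contains $2002$, which lies outside $\Omega_0$ because $L\ge5$.

Let $Y$ commute with $\mathcal A$. It then acts on $\Omega_s$ as a polynomial $p_s(\tau)$. Let $Y_0$ be the operator equal to $p_s(\tau)$ on the whole sector of charge $s$. The space $U=\ker(Y-Y_0)$ is invariant under $\mathcal A$.

Call a word *good* if every configuration containing it lies in $U$. The word $0^{L-2}$ is good. Indeed, all configurations $0^{L-2}xy$ are reached from the $\Omega_s$ by the moves $01\to32$, $10\to23$, $03\to12$, $30\to21$, $02\to11$, $02\to33$, $22\to13$, $22\to31$ and $13\to00$.

**Induction.** Let $1\le k\le L-3$, write $\bullet=0^k$, and suppose that $\bullet0$ is good. We show that $\bullet$ is good.

Each row of the table is read as follows. Take a configuration containing the target, replace the target by the source, and apply the operator. One term is the original configuration. Terms that leave the good part of the source untouched lie in $U$. The remaining terms are listed in the last column, and they contain a word already known to be good. So the target is good.

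Negating all letters preserves $\mathcal A$, so every row can also be used with its letters negated.

| Row | Source | Good part | Operator | Target | Remaining terms contain |
|---|---|---|---|---|---|
| 1 | •03 | •0 | [03→12] | •12 | – |
| 2 | •02 | •0 | [02→11] | •11 | – |
| 3 | •11 | •11 | [11→20] | •20 | •12 |
| 4 | •32c, c≠3 | •32 | M | •10c | – |
| 5 | •112 | •11 | [12→03] | •103 | – |
| 6 | •121 | •12 | [21→30] | •130 | – |
| 7 | •122 | •12 | [22→31] | •131 | – |
| 8 | •102 | •10 | [02→33] | •133 | – |
| 9 | •033 | •0 | M′ | •213 | •33 |
| 10 | •213 | •213 | [13→22] | •222 | – |
| 11 | •222d, d≠2 | •222 | [22→13] | •132d | •213 |
| 12 | •1331 | •133 | [31→22] | •1322 | – |
| 13 | •13 | •13 | [13→22] | •22 | – |
| 14 | •03 | •0 | M′ | •21 | •3 |

Rows 9 to 12 need $L\ge k+4$, and their purpose is to show that $\bullet132$ is good. If $L=k+3$, so that $k\ge2$, we argue instead from $\bullet101\in U$:

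$$[01\to32]\,(0^k101)=0^k132+0^{k-1}3201.$$

The operator $[23\to10][10\to23]$ kills the first term and fixes the second. Hence both terms lie in $U$.

Rows 1, 2 and 4 to 12 show that $\bullet1$ is good, and their negatives show that $\bullet3$ is good. Rows 3, 13, 14 and the negative of row 14 show that $\bullet2$ is good. Hence $\bullet$ is good.

**End of the proof.** At $k=1$ we obtain $Y=Y_0$ on all configurations containing a $0$. Adding a constant $x$ to all letters preserves $\mathcal A$. So $Y$ is also a polynomial in $\tau$ on the configurations of charge $s$ that contain a given $x\neq0$.

The configuration $0^{L-2}\,x\,(s-x)$ contains both $0$ and $x$, and it has $L$ distinct translates. The two polynomials therefore agree modulo $\tau^L-1$. Thus $Y=Y_0$ everywhere, and $Y_0$ is a linear combination of the $\tau^jS_X^c$. These operators are independent because each sector contains a configuration with $L$ distinct translates. This proves part 1 of Theorem B. ∎
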